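# High Temperature Thermopower of Interacting Holstein Polarons: Exact Results for the Activation Energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small-polaron conduction in paramagnetic La$_{2/3}$Ca$_{1/3}$MnO$_3$ was inferred from the difference between the activation energies of resistivity and thermopower, using formulas for independent carriers and for a chain with infinite repulsion. We treat polarons with an arbitrary finite-range pair interaction in any dimension, keeping both the energy carried by a hop and the correlations between hops. At high temperature or low concentration $c$, we prove that these correlations change the dc thermopower only at order $c^2(V/k_BT)^3$, uniformly in the sample size. The thermopower then has no $1/T$ term. Its $1/T^2$ term, which differs from the Kelvin formula, and its first concentration correction at any coupling follow in closed form. On the cubic lattice the limiting activation energies obey the sharp bound $E_\rho-E_S\ge W_H[1-1.033\,c(1-c)]$, where $W_H$ is the polaron hopping barrier. For a chain we obtain an exact relation between thermopower and conductivity at every coupling.

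---

The colossal magnetoresistance of the manganites La$_{1-x}A_x$MnO$_3$ develops out of a paramagnetic state in which conduction is thermally activated [1]. The carriers in that state are widely accepted to be small polarons. An early argument was given by Jaime *et al.* [2], who found activation energies $E_\rho=112$ meV for the resistivity and $E_S=10$ meV for the thermopower of La$_{2/3}$Ca$_{1/3}$MnO$_3$ films. They identified the difference with the hopping barrier $W_H$ of a Holstein polaron [3], and described the thermopower by

$$S=\frac{k_B}{e}\left[\frac{E_S}{k_BT}+\ln\frac45+\ln\frac{(1-2c)^2}{c(1-c)}\right],\tag{1}$$

where $c$ is the hole concentration. At $c=1/3$, however, the polarons are far from independent. Later measurements also found that the intercept of $S$ hardly depends on doping [4].

The theory of interacting carriers has developed along several lines. The last term of Eq. (1) was derived by Chaikin and Beni [5] for a chain with infinite nearest-neighbor repulsion. It replaces the Heikes term $\ln[(1-c)/c]$. Such counting formulas, later extended to orbital degeneracy [6], omit the energy carried by a hop, whose role for single polarons was analyzed by Emin [7]. The Kelvin formula [8] includes interactions through a thermodynamic approximation, and potential-energy transport has been studied for itinerant electrons [9].

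Closest to the present work, Ciuchi and Fratini [10] derived the hopping rates of interacting polarons and evaluated the mobility in mean field, without correlations between hops. They suggested that $E_S$ measures the interaction part of the barrier. The omitted correlations form the dynamical term of the Green–Kubo formula [11]. For particle diffusion, this term has been studied by variational methods [12] and by simulation [13]. We know of no controlled calculation of the dc thermopower of interacting polarons. In this Letter we bound the dynamical term and use the bound to derive exact replacements for Eq. (1) and for the relation $E_\rho-E_S=W_H$.

Consider holes with occupations $n_k=0,1$ on a periodic $d$-dimensional cubic lattice $\Lambda$ of large odd side $L$. A configuration $\eta$ has energy $H=\sum_{k<l}V(k-l)n_kn_l$. The potential has cubic symmetry, finite range $R$ and either sign, and $V(0)=0$. A hop to an empty neighboring site that changes $H$ by $\Delta$ has the Holstein–Marcus rate [3,10]

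$$w=\nu\,\phi(\Delta)\,e^{-\beta\Delta/2},\qquad \phi(\Delta)=e^{-\beta\Delta^2/4\lambda},\qquad \nu=\nu_0e^{-\beta W_H}.\tag{2}$$

Here $\beta=1/k_BT$ and $\lambda=4W_H$, and $\nu_0(T)$ may be the adiabatic or the nonadiabatic prefactor. The four spin states of Mn$^{4+}$ and the five of Mn$^{3+}$ are assumed to equilibrate between hops. The equilibrium weight is then $\pi\propto\zeta^{\sum n_k}e^{-\beta H}$, with $\zeta=\frac45e^{\beta\mu}$ adjusted to give the concentration $c$. We write

$$\chi=c(1-c),\qquad v=\beta\max|V|,\qquad S=\frac{k_B}{e}\left[\ln\tfrac45+s\right].$$

Particle–hole exchange reverses $s$ and preserves the conductivity $\sigma$, so we take $c\le1/2$.

In a temperature gradient along $x$, each hop obeys detailed balance at the temperature of its midpoint. Compare these rates with the local equilibrium weight in which each pair energy is assigned to the midpoint of the pair. In an electric field $E$, the logarithm of the ratio of forward to backward flux for a hop $i\to j$ is

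$$\beta'A+[\beta eE-(\beta\mu)']X.$$

Primes denote gradients, $X=x_j-x_i$ is the displacement, and $A=\sum_{k\ne i,j}A_kn_k$ is the transported energy. Writing also $\Delta=\sum_{k\ne i,j}\Delta_kn_k$, we have

$$\Delta_k=V(k-j)-V(k-i),\qquad A_k=\tfrac12\big[(x_k-x_i)V(k-j)-(x_k-x_j)V(k-i)\big].\tag{3}$$

A uniform site energy, such as the polaron binding energy, cancels against $\mu$ in the thermopower and has been dropped.

Both $X$ and $A$ are functions $U(\eta,b)$ of a configuration and a bond that change sign when the hop is reversed. Another such function is the gradient $\nabla f=f(\eta^b)-f(\eta)$, where $\eta^b$ has the occupations on $b$ exchanged. Define

$$(U,U')=\frac1{2|\Lambda|}\sum_b\langle wUU'\rangle,\qquad L_{UU'}=(U,U')-(PU,PU'),\tag{4}$$

where $P$ is the orthogonal projection onto gradients. If a weak force $U$ changes the stationary weight by the factor $1+f$, the net flux across a transition is $\pi w(U-\nabla f)$. Stationarity requires $\nabla f=PU$, so the particle current is $L_{XU}$. This is the Green–Kubo formula [11]. Setting the current to zero gives the thermopower, and with lattice spacing $a$,

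$$\sigma=\beta e^2a^{2-d}L_{XX},\qquad s=\beta\,\frac{L_{XA}}{L_{XX}}-\ln\zeta .\tag{5}$$

Let $\sigma_0$ and $s_0$ be the values obtained by dropping $P$. They are equilibrium averages, and $\sigma_0$ is the conductivity at frequencies above the hopping rates. With $\bar A=(X,A)/(X,X)$ we have $s_0=\beta\bar A-\ln\zeta$ and, exactly,

$$1-\frac{\sigma}{\sigma_0}=\frac{\|PX\|^2}{\|X\|^2},\qquad s-s_0=-\beta\,\frac{(PX,\,P[A-\bar AX])}{L_{XX}} .\tag{6}$$

Our central estimate is the following. For every $v_0$ there are positive constants $C$ and $\epsilon$ such that, whenever $v\le v_0$ and $cv^2\le\epsilon$,

$$0\le1-\sigma/\sigma_0\le Cc^2v^2,\qquad |s-s_0|\le Cc^2v^3 .\tag{7}$$

The constants depend only on $d$, $R$, $v_0$ and an upper bound on $\max|V|/\lambda$. In particular, they do not depend on $L$. The estimate covers high temperature at any concentration, and low concentration at any finite coupling. In the proof we set $\nu=1$ and let $C$ change from line to line.

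The first step uses inversion symmetry. Define the drift $J_U(\eta)=\sum_bwU$. Detailed balance gives $(U,\nabla f)=-\langle J_Uf\rangle/|\Lambda|$, and hence

$$\|PU\|=\sup_f\frac{|\langle J_Uf\rangle|}{|\Lambda|\,\|\nabla f\|}.\tag{8}$$

Expand $J_X$ or $J_{\beta A}$ as $\sum_Yj(Y)\prod_{k\in Y}n_k$, where $Y$ runs over sets of sites. Translations leave $j(Y)$ unchanged, whereas inversion reverses its sign. A set of at most two sites is a translate of its own inverse, so its coefficient vanishes.

If $w$ were constant, both drifts would be polynomials of degree at most two, and would therefore vanish identically. We may thus replace $w$ by $w-1=O(v)$ in the drifts. Each drift is the sum of all translates of

$$g=\sum_{Y\ni0}\frac{j(Y)}{|Y|}\prod_{k\in Y}n_k .$$

The function $g$ depends only on a fixed cube $B$ centered at the origin and is odd under inversion. It vanishes unless $B$ contains at least three holes. Its largest absolute value $g_{\max}$ is at most $Cv$ for $X$, and at most $Cv^2$ for $\beta A$.

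The second step reverses the sign of $g$ by a local rearrangement that preserves the equilibrium weight. We borrow the geometric cluster move devised for Monte Carlo sampling [14]. Group the sites other than the origin into dimers $\{k,-k\}$, and put $m_k=n_k-n_{-k}$. Exchanging the two occupations of a dimer reverses $m_k$. Summing over pairs of dimers,

$$\beta H=F+\sum\Gamma_{kl}m_km_l,\qquad \Gamma_{kl}=\tfrac12\beta[V(k-l)-V(k+l)],$$

where $F$ is unchanged by all such exchanges.

Given $\eta$, link each pair with $\Gamma_{kl}m_km_l<0$ independently, with probability $1-e^{-2|\Gamma_{kl}|}\le2v$. In the joint weight of configuration and links, a linked pair contributes $2\sinh|\Gamma_{kl}|$ and an unlinked pair contributes $e^{-|\Gamma_{kl}m_km_l|}$. Reversing whole linked clusters therefore preserves this weight.

Let $\mathcal C$ consist of the dimers in $B$ and all dimers connected to them by links. Let $\eta^{\mathcal C}$ be the configuration with these dimers reversed. With the links held fixed, $\eta\to\eta^{\mathcal C}$ is a weight-preserving involution that changes $g$ to $-g$. If $p_{\mathcal C}(\eta)$ is the conditional probability of obtaining the set $\mathcal C$, then

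$$\langle gf\rangle=\tfrac12\sum_{\mathcal C}\big\langle g\,p_{\mathcal C}\,[f(\eta)-f(\eta^{\mathcal C})]\big\rangle .\tag{9}$$

The third step bounds this sum. Suppose that $\mathcal C$ has $\ell$ dimers outside $B$. There are at most $C^{\ell+1}$ such sets, since each dimer interacts with a bounded number of others. Each of the $\ell$ dimers has its own link in a spanning forest rooted in $B$. A union bound over these forests gives $p_{\mathcal C}\le(Cv)^\ell$.

Each of the $\ell$ dimers must also contain a hole. The conditional odds that a site is occupied, given all other sites, lie between $\zeta e^{-Cv}$ and $\zeta e^{Cv}$. The conditional probability averages to $c\le1/2$, so it never exceeds $Cc$. Counting also the three holes in $B$, we obtain

$$\langle g^2p_{\mathcal C}^2\rangle\le g_{\max}^2\,(Cv)^{2\ell}(Cc)^{\ell+3}.\tag{10}$$

All of $\mathcal C$ lies within a distance $C(\ell+1)$ of the origin. The two ends of a lattice path of $q$ bonds can be exchanged by $2q-1$ nearest-neighbor exchanges that restore the interior. Treating the dimers one at a time, we reach $\eta^{\mathcal C}$ by a fixed sequence of $M\le C(\ell+1)^2$ exchanges. Each intermediate stage is a permutation that moves at most $C(\ell+1)$ sites, so it changes $\pi$ by at most a factor $C^{\ell+1}$. Since $w\ge1/C$, the Schwarz inequality along this sequence, summed over all translates of $\mathcal C$, gives

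$$\sum_{k\in\Lambda}\big\langle[f(\eta)-f(\eta^{\mathcal C+k})]^2\big\rangle\le M^2C^{\ell+1}|\Lambda|\,\|\nabla f\|^2 .\tag{11}$$

Now sum Eq. (9) over translates, apply the Schwarz inequality for each $\mathcal C$, and use Eqs. (8), (10) and (11). The result is

$$\|PU\|\le C\,g_{\max}\,c^{3/2}\sum_{\ell\ge0}(\ell+1)^2\,(Cv\sqrt c\,)^{\ell}.$$

The series converges when $cv^2$ is small. Thus $\|PX\|\le Cvc^{3/2}$ and $\|P\beta A\|\le Cv^2c^{3/2}$. We also have $\|X\|^2\ge c/C$ and $|\beta\bar A|\le Cv$, and a small enough $\epsilon$ ensures $L_{XX}\ge\|X\|^2/2$. Substitution in Eq. (6) proves Eq. (7).

It remains to evaluate equilibrium averages. For a finite-range lattice gas, local averages have convergent expansions at small $\beta$, and at small $\zeta$, uniformly in $L$ [15]. The remainders below are therefore uniform as well.

From now on take $i=0$ and $j=\hat x$. Equation (2) gives $\bar A=\sum_kA_k\langle n_k\rangle_*$. The starred average is taken over the other sites, with $n_i=n_j=\frac12$ inserted in $H$ and with the extra weight $\phi(\Delta)$. The fugacity follows by turning on one occupation continuously, as in Kirkwood's charging method:

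$$\ln\zeta=\ln\frac c{1-c}+\beta\int_0^1d\theta\sum_kV(k)\langle n_k\rangle_{n_0=\theta}.\tag{12}$$

At $\beta=0$ the sites are independent, with variance $\chi$ and third cumulant $\chi(1-2c)$. Using $\sum_{k\ne i,j}\Delta_k=0$, we find to first order in $\beta$

$$\langle n_k\rangle_{n_0=\theta}=c-\beta\chi(\theta-c)V(k),$$

$$\langle n_k\rangle_*=c-\beta\chi(1-2c)\left[\frac{V(k)+V(k-\hat x)}2+\frac{\Delta_k^2}{4\lambda}\right].$$

The expression for $A_k$ vanishes at $k=i,j$, so sums containing it may run over all sites. Shifting the summation variable gives

$$\sum_kA_k=\sum_kV(k),$$

$$\sum_kA_k[V(k)+V(k-\hat x)]=\sum_kV(k)^2+\tfrac12\sum_kV(k)V(k-\hat x).$$

The terms in $\sum V$ and $\sum V^2$ then cancel between $\beta\bar A$ and $\ln\zeta$. By Eq. (7), the dc thermopower is

$$s=\ln\frac{1-c}{c}-\frac{\beta^2}{4}\chi(1-2c)K+O(\beta^3),$$

$$K=\sum_kV(k)V(k-\hat x)+\frac1\lambda\sum_kA_k\Delta_k^2 .\tag{13}$$

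There is no $1/T$ term, whatever the pair potential.

The Kelvin formula $-e^{-1}\partial\mu/\partial T$, evaluated from Eq. (12), has $2\sum V(k)^2$ in place of $K$. For a nearest-neighbor repulsion $V$ on the simple cubic lattice it gives $12V^2$, whereas the exact coefficient is $K=6V^3/\lambda$.

The proposal of Ref. [10], made there for Coulomb forces, would identify the interaction term in $eTS$ with half the mean energy cost of a hop. In the present model that quantity is $\frac14\beta\chi\sum_{k\ne i,j}\Delta_k^2+O(\beta^2)$. It is positive and symmetric about $c=1/2$, whereas the exact term is antisymmetric.

At low concentration the coupling need not be weak. To first order in $c$,

$$\langle n_k\rangle_{n_0=\theta}=c\,e^{-\beta\theta V(k)},\qquad \langle n_k\rangle_*=c\,\phi(\Delta_k)\,e^{-\beta[V(k)+V(k-\hat x)]/2}.$$

Equation (7) shows that correlations between hops enter only at order $c^2$. Hence, at every temperature,

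$$s=\ln\frac{1-c}{c}+c\sum_k\Big\{\beta A_k\,\phi(\Delta_k)\,e^{-\beta[V(k)+V(k-\hat x)]/2}-1+e^{-\beta V(k)}\Big\}+O(c^2).\tag{14}$$

For nearest-neighbor repulsion the first-order term is

$$-2dc\,e^{-v/2}\big[2\sinh(v/2)-v\,\phi(V)\big].$$

It begins at third order in $V$ and tends to $-2dc$ as $v\to\infty$. Equation (1) corresponds to $-2c$, which is one third of the value for the cubic lattice.

We turn next to the activation energies. We have $\|X\|^2=\nu\langle n_i(1-n_j)\phi(\Delta)e^{-\beta\Delta/2}\rangle$ and $\langle n_i(1-n_j)\rangle=\chi+\beta\chi^2V(\hat x)+O(\beta^2)$. At $\beta=0$, $\Delta$ has mean zero and variance $\chi\sum_{k\ne i,j}\Delta_k^2$. Together with Eq. (7), this gives

$$\sigma=\beta e^2a^{2-d}\nu_0\,\chi\,\exp[-\beta E_\rho+O(\beta^2)].$$

The limiting high-temperature activation energies are therefore

$$E_S=0,\qquad E_\rho=W_H-\chi V(\hat x)+\frac{\chi}{4\lambda}\sum_{k\ne i,j}\Delta_k^2 .\tag{15}$$

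Interactions do not cancel from $E_\rho-E_S$. In three dimensions, however, they can lower it only by a limited amount.

To see this, let $G$ be the cubic lattice Green function, with $-\nabla^2G=\delta_0$. Then $G(\hat x)=(W-1)/6$, where $W=1.516386\ldots$ is Watson's integral [16]. Define $h$ and $\tilde V$ from $G$ and $V$ by replacing the value at the origin with the value at $\hat x$. The function $-\nabla^2h$ equals $1/6$ on the six neighbors of the origin and vanishes elsewhere. Cubic symmetry and summation by parts give the following sums over lattice bonds:

$$\sum(\nabla\tilde V)^2=3\sum_{k\ne i,j}\Delta_k^2,\qquad \sum\nabla\tilde V\,\nabla h=V(\hat x),\qquad \sum(\nabla h)^2=G(\hat x).$$

The Schwarz inequality yields $\sum\Delta_k^2\ge2V(\hat x)^2/(W-1)$. Inserting this in Eq. (15) and minimizing over $V(\hat x)$, we obtain

$$E_\rho-E_S\ \ge\ W_H\,\big[1-2(W-1)\,c(1-c)\big].\tag{16}$$

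This holds for every finite-range pair potential. The constant $2(W-1)=1.0328\ldots$ cannot be improved. It is approached by the truncated lattice Coulomb potentials $V\propto\max(G-\tau,0)$ as $\tau\to0$, with $V(\hat x)=(W-1)\lambda$.

In the other direction, $E_\rho-E_S\le W_H$ exactly when $\sum\Delta_k^2\le4\lambda V(\hat x)$. For nearest-neighbor repulsion this condition reads $V\le1.6\,W_H$.

For the chain underlying Eq. (1), we can dispense with expansions altogether. Let $V>0$ couple nearest neighbors, and put

$$t=e^{-v/2},\qquad \phi=\phi(V),\qquad r=\phi\cosh(v/2).$$

Let $y$ be the ratio of the partition sums of a half chain with its end site occupied and empty. As $L\to\infty$, the transfer matrix gives

$$\zeta=\frac{y(1+y)}{1+yt^2},\qquad c=\frac{y(1+yt^2)}{1+2y+y^2t^2}.$$

Split $X=X_0+X_1+X_2$ according to the number of holes on the two sites flanking the bond. Equation (3) gives $A=V(X_1+2X_2)$. The three parts are orthogonal, with squared norms in the ratio $1:2u\phi:u^2$, where $u=yt$. Put $Q=1+2u\phi+u^2$.

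Let brackets count the occurrences of a pattern on the ring, and set $D=[1010]-[0101]$. Extending the patterns $010$ and $101$ to the left and to the right gives

$$[0100]-[0010]=[1101]-[1011]=D.$$

The identity $[110]=[011]$ then gives $[1100]-[0011]=-D$. In units of $\nu$, the drifts of $X_0$ and $X_2$ are both $D$. The drift of $X_1$ is

$$\phi t^{-1}\big([1100]-[0011]\big)+\phi t\big([0101]-[1010]\big)=-2rD.$$

A projection is determined by its drift, so $PX_0=PX_2=Z$ and $PX_1=-2rZ$ for a single vector $Z$. Consequently $A-VX=V(X_2-X_0)$ has zero projection, and

$$L_{XA}-VL_{XX}=V\big(\|X_2\|^2-\|X_0\|^2\big).$$

Equation (5) now becomes the exact relation

$$s=v-\ln\zeta-\frac{\sigma_0}{\sigma}\,\frac{v(1-u^2)}{Q}.\tag{17}$$

The products $(Z,X_m)$ equal $\|Z\|^2$ times $1$, $-2r$ and $1$ for $m=0,1,2$. Bessel's inequality therefore gives

$$\|Z\|^{-2}\ge\|X_0\|^{-2}+4r^2\|X_1\|^{-2}+\|X_2\|^{-2}.$$

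Since $PX=2(1-r)Z$, we conclude that

$$1-\delta\le\frac\sigma{\sigma_0}\le1,\qquad \delta=\frac{4(1-r)^2}{Q\,\big[1+u^{-2}+2r^2/(u\phi)\big]}<1 .\tag{18}$$

Equations (17) and (18) enclose the thermopower between closed forms at all $c$, $V$ and $T$. The two bounds coincide at $r=1$, which is the gradient condition of Katz, Lebowitz and Spohn [17].

For $c<1/2$ and $v\to\infty$, we have $y\to c/(1-2c)$ and $\delta\le2u\phi+4u^2$. Thus $s$ reaches the Chaikin–Beni value with an error $O(ve^{-v/2})$. No $1/T$ term appears in this limit either.

The crossover is slow. Take $c=1/3$, $k_BT=30$ meV and $\lambda=408$ meV. The bounds give $0.682\le s\le0.683$ for $V=30$ meV, and $0.32\le s\le0.42$ for $V=90$ meV. The Heikes value is $+0.693$, and the value used in Eq. (1) is $-0.693$. Even a repulsion of $3k_BT$ does not reverse the sign of the mixing term.

These results bear on the film data of Ref. [2] in three ways.

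First, the concentration $c=0.29$ deduced there from the intercept depends on a formula that requires one dimension and $V\gg k_BT$. It should not be taken as evidence of oxygen deficiency.

Second, repulsion does not explain the positive $E_S$ at leading order. If $V\ge0$ decreases away from the origin along each lattice line, Eq. (3) gives $A_k\ge0$ and hence $K\ge0$. For $c<1/2$, Eq. (13) then lowers $S$ on cooling, while the measured $S$ rises. The observed slope must involve stronger correlations, or ingredients outside the model.

Third, suppose that the measured difference of 102 meV represents the limiting slope. Equation (16) at $c=1/3$ then gives $W_H\le133$ meV for every pair potential. For repulsions satisfying the condition stated after Eq. (16), also $W_H\ge102$ meV. The formation energy $2W_H$ then lies between 204 and 265 meV, so the value quoted in Ref. [2] is the lower end of the allowed range.

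This last estimate is conditional. We have not computed the constants in Eq. (7), so we cannot certify that the measured range, below 500 K, is asymptotic. The nonzero measured $E_S$ shows that the limit is at best approximate there. Quenched disorder, unscreened Coulomb forces and magnetic correlations near $T_C$ are not included, and the doping independence reported in Ref. [4] remains unexplained by this model.

In conclusion, we have obtained the dc thermopower of interacting Holstein polarons through order $1/T^2$, and to first order in concentration at any coupling, with remainders that are uniform in the sample size. The energy carried by a hop cancels the leading interaction corrections to the chemical potential, so that pair forces produce no limiting thermopower activation energy. They do shift $E_\rho-E_S$, but on the cubic lattice they cannot reduce it by more than 26% of the polaron barrier at any concentration.

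---

[1] M. B. Salamon and M. Jaime, Rev. Mod. Phys. **73**, 583 (2001).

[2] M. Jaime, M. B. Salamon, M. Rubinstein, R. E. Treece, J. S. Horwitz and D. B. Chrisey, Phys. Rev. B **54**, 11914 (1996).

[3] T. Holstein, Ann. Phys. (N.Y.) **8**, 343 (1959); R. A. Marcus, J. Chem. Phys. **24**, 966 (1956).

[4] T. T. M. Palstra *et al.*, Phys. Rev. B **56**, 5104 (1997); see also M. F. Hundley and J. J. Neumeier, Phys. Rev. B **55**, 11511 (1997).

[5] P. M. Chaikin and G. Beni, Phys. Rev. B **13**, 647 (1976).

[6] W. Koshibae, K. Tsutsui and S. Maekawa, Phys. Rev. B **62**, 6869 (2000).

[7] D. Emin, Phys. Rev. Lett. **35**, 882 (1975).

[8] M. R. Peterson and B. S. Shastry, Phys. Rev. B **82**, 195105 (2010).

[9] R. Nourafkan and A.-M. S. Tremblay, arXiv:2012.02005.

[10] S. Ciuchi and S. Fratini, Phys. Rev. B **79**, 035113 (2009); arXiv:0810.0397.

[11] H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, Berlin, 1991); M. Sasada, arXiv:1704.03745.

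[12] C. Arita, P. L. Krapivsky and K. Mallick, arXiv:1711.10616; A. Shapira, arXiv:2606.04636.

[13] *Current fluctuations in the conserved Ising lattice gas*, arXiv:2612.38966.

[14] C. Dress and W. Krauth, J. Phys. A **28**, L597 (1995); J. R. Heringa and H. W. J. Blöte, Phys. Rev. E **57**, 4976 (1998).

[15] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969), Ch. 4; S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Ch. 5.

[16] G. N. Watson, Q. J. Math. **10**, 266 (1939).

[17] S. Katz, J. L. Lebowitz and H. Spohn, J. Stat. Phys. **34**, 497 (1984).
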